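\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Supersymmetry from unitarity\\ in gauge theories with extra dimensions}
\vspace{12mm}

{\bf Abstract}
\vspace{4mm}

\begin{minipage}[t]{130mm}
We prove that the quantum-mechanical $N=2$ supersymmetry of the Kaluza-Klein spectrum is forced by tree-level unitarity. For a semisimple gauge group and any number of compact extra dimensions, we start from an arbitrary non-tachyonic self-adjoint boundary condition, local or not, whose wave functions are regular up to the boundary. The unitarity sum rules for gauge bosons hold if and only if the boundary condition is supersymmetric and compatible with the commutator. We then determine all such boundary conditions. They consist of reductions to subalgebras, gluings of simple factors, and linear conditions on abelian factors. Boundary masses are allowed only for $U(1)$ symmetries that would otherwise be unbroken in four dimensions.
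\end{minipage}
\end{center}
\newpage

\section{Introduction}

Extra dimensions offer several ways of breaking a gauge symmetry without an elementary Higgs field. One can use Wilson lines \cite{Hosotani}, orbifold projections \cite{Kawamura} or boundary conditions \cite{Csaki}. In each case the 4d theory contains a tower of massive Kaluza-Klein (KK) vector bosons. The individual diagrams for their scattering grow with the energy as $E^4$ and $E^2$, and the growth cancels only if the masses and couplings obey certain sum rules \cite{CDH,Csaki,OS}.

The tower has another notable property. Lim, Nagasawa, Sakamoto and Sonoda \cite{LNSS} found that a quantum-mechanical $N=2$ supersymmetry pairs the modes of the 4d components of the gauge field with modes of the extra components. They established this for the quadratic action on closed manifolds, and for one extra dimension they used it to select four types of boundary conditions. The structure has since been found in 5d gravity \cite{Gravity}, where it has been used to derive sum rules \cite{CSW}.

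Many boundary conditions have been tested against the sum rules. Cs\'aki et al.\ \cite{Csaki} treated elastic scattering on an interval and found that Robin conditions in general spoil the cancellation. Ohl and Schwinn \cite{OS} included inelastic scattering and showed, for flat extra dimensions, that Dirichlet breaking to any subgroup is consistent. Sakai and Uekusa \cite{SU} exhibited assignments of Neumann and Dirichlet conditions which are supersymmetric but violate unitarity, and traced the failure to the nonlinear gauge transformations. On closed manifolds the sum rules were proved in general by Bonifacio and Hinterbichler \cite{BH}; see also ref.\ \cite{BBS}.

These works start from boundary conditions of a given form. To our knowledge, two questions have remained open. Is the supersymmetry necessary for unitarity? And what is the complete list of admissible boundary conditions? A general self-adjoint condition mixes colours and couples distant points of the boundary, so the list is not obvious even for a one-dimensional graph, where the problem was raised in ref.\ \cite{Graph}. For finitely many fields, tree-level unitarity is known to imply a spontaneously broken gauge symmetry, up to abelian mass terms \cite{CLT} (see ref.\ \cite{Recent} for recent treatments). That theorem does not cover an infinite tower, and it does not identify the Nambu-Goldstone modes with the extra components of the gauge field.

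In this paper we answer both questions for any number of extra dimensions, any metric and warp factor, and any compact semisimple gauge group. We assume that there are no tachyonic vector modes and that the wave functions are regular up to the boundary. The second assumption is automatic for one extra dimension. Section 2 describes general boundary conditions and constructs the supercharges. In Section 3, we prove that the sum rules are equivalent to supersymmetry together with a closure condition on commutators. In Section 4, we solve the closure condition and obtain the list of boundary conditions. Section 5 summarizes the results and their limits. The Appendix proves a Stone-Weierstrass theorem for Lie algebras, on which Section 4 rests.

\section{$N=2$ supersymmetry algebra on manifolds with boundaries}

In this section, we specify the boundary conditions to be considered and single out the supersymmetric ones.

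The extra dimensions form a compact $D$-dimensional Riemannian manifold $K$ with smooth boundary $\Sigma$. It need not be connected. Let $\fg$ be a compact Lie algebra with an invariant inner product $\langle\ ,\ \rangle$. The gauge couplings are absorbed into the commutator. Functions and forms are real and $\fg$-valued unless stated otherwise, and their inner product is
\begin{equation}
(\alpha,\beta)=\int_K d^Dy\,\sqrt g\,\Delta\,\langle\alpha,\beta\rangle ,
\qquad \|\alpha\|^2=(\alpha,\alpha).
\end{equation}
Form indices are contracted with $g^{ij}$. The smooth weight $\Delta(y)>0$ accounts for the warp factor \cite{LNSS}. In the interior of $K$,
\begin{equation}
d^\dagger d\,u=-\frac{1}{\Delta\sqrt g}\,\partial_i\big(\Delta\sqrt g\,g^{ij}\partial_j u\big).
\end{equation}
A {\it test} function or form is a smooth one with compact support in the interior. We write $H^1$ for the Sobolev space of functions with $\|u\|^2+\|du\|^2<\infty$, and $H^1_0$ for the closure of the test functions in it.

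By a {\it boundary condition} for the 4d gauge field we mean a self-adjoint operator $M\ge0$ which agrees with $d^\dagger d$ on test functions. We assume throughout that it is {\it regular}, in the sense that
\begin{equation}
\cS\equiv\bigcap_{k\ge1}\Dom M^k\ \subset\ C^1(K). \label{reg}
\end{equation}
This holds for every elliptic boundary condition. For $D=1$ it always holds, because functions with a square-integrable second derivative are $C^1$ up to the end points.

By the closed graph theorem, eq.\ (\ref{reg}) implies
\begin{equation}
\|u\|_{C^1}\le {\rm const}\,\|(1+M)^ku\|,\qquad u\in\cS, \label{est}
\end{equation}
for some $k$. Hence $(1+M)^{-k}$ is compact, and there is an orthonormal basis of KK modes,
\begin{equation}
Mf_a=m_a^2f_a,\qquad f_a\in\cS,\qquad m_a\to\infty .
\end{equation}
The label $a$ includes both the colour and the KK level. The mass form and its domain are
\begin{equation}
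q(u,v)=\sum_a m_a^2\,(u,f_a)(v,f_a),\qquad V=\{u\in L^2:\ q(u,u)<\infty\}.
\end{equation}
The space $V$ is complete in the norm $(\|u\|^2+q(u,u))^{1/2}$. The space $\cF$ of finite sums of modes is dense in $V$ and in $\cS$. We write $M^{-1}$ for the inverse of $M$ on the massive modes, extended by zero on the massless ones.

We call $M$ {\it supersymmetric} if $V$ is a closed subspace of $H^1$ and
\begin{equation}
q(u,v)=(du,dv)+\chi(u)\cdot\chi(v). \label{susy}
\end{equation}
Here $\chi:V\to\mathbb R^r$, with $r\ge0$, is a continuous linear map which vanishes on $H^1_0$ and satisfies
\begin{equation}
\chi(\fc)=\mathbb R^r,\qquad \fc\equiv\{u\in V:\ du=0\}. \label{onto}
\end{equation}
The space $\fc$ is finite-dimensional. It consists of the modes that would be massless in the absence of $\chi$.

For such an $M$ we introduce the closed operator $\cD u=(du,\chi(u))$ with domain $V$, so that $M=\cD^\dagger\cD$. A ``bosonic'' state is a function, and a ``fermionic'' state is a 1 form together with a vector in $\mathbb R^r$. On the complexified space of states, the self-adjoint operators
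\begin{equation}
Q_1=\begin{pmatrix}0&\cD^\dagger\\ \cD&0\end{pmatrix},\quad
Q_2=\begin{pmatrix}0&-i\cD^\dagger\\ i\cD&0\end{pmatrix},\quad
\mathcal H=\begin{pmatrix}M&0\\0&\cD\cD^\dagger\end{pmatrix}
\end{equation}
and $(-1)^F={\rm diag}(1,-1)$ obey
\begin{equation}
\{Q_I,Q_J\}=2\delta_{IJ}\mathcal H,\qquad \{(-1)^F,Q_I\}=0 .
\end{equation}
The superpartners $\cD f_a/m_a$ of the massive modes form an orthonormal basis of the range of $\cD$. This range is closed because the spectrum of $M$ is discrete. By eq.\ (\ref{onto}) it is
\begin{equation}
\cD V=dV\oplus\mathbb R^r . \label{range}
\end{equation}
For $r=0$ these are the supercharges of ref.\ \cite{LNSS}, and $V$ specifies a closed extension of $d$, as in the theory of Hilbert complexes \cite{BL}. The $r$ additional states will be boundary St\"uckelberg fields.

A supersymmetric $M$ can be described by boundary integrals. For $w\in H^1$ and $u\in\cF$, Green's formula reads
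\begin{equation}
(dw,du)-(w,Mu)=\int_\Sigma\langle w,\partial_nu\rangle , \label{green}
\end{equation}
where $\partial_n$ is the outward normal derivative and the surface measure includes $\Delta$. For $w\in V$ the left side is $-\chi(w)\cdot\chi(u)$. Since $\chi(\cF)=\mathbb R^r$, there are continuous functions $\nu_j$ on $\Sigma$ with
\begin{equation}
\chi_j(w)=\int_\Sigma\langle w,\nu_j\rangle,\qquad j=1,\dots,r. \label{chi}
\end{equation}
Moreover,
\begin{equation}
V=\Big\{w\in H^1:\ \int_\Sigma\langle w,\partial_nu\rangle=0\ \text{ for all } u\in\cF \text{ with } \chi(u)=0\Big\}. \label{cut}
\end{equation}
The inclusion $\subset$ has just been shown. If $w$ belongs to the right side, the surface term in eq.\ (\ref{green}) is a linear function of $\chi(u)$. Then $|(w,Mu)|\le{\rm const}\,q(u,u)^{1/2}$ on $\cF$. Taking for $u$ the partial sums of the mode expansion of $w$ gives $q(w,w)<\infty$, as required.

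Finally, we define
\begin{equation}
\fL=V\cap C^1(K).
\end{equation}
For any subspace $\mathcal T\subset\fL$ that is dense in $V$, we have
\begin{equation}
[\mathcal T,\mathcal T]\subset V\quad\Longrightarrow\quad[\fL,\fL]\subset\fL . \label{closure}
\end{equation}
Indeed, approximate $u,v\in\fL$ in $H^1$ by $u_n,v_n\in\mathcal T$. The boundary values converge in $L^2(\Sigma)$, so $[u_n,v_n]\to[u,v]$ in $L^1(\Sigma)$. The normal derivatives in eq.\ (\ref{cut}) are bounded, and therefore $[u,v]\in V$.

\section{Supersymmetry from unitarity sum rules}

In this section, we derive the supersymmetry from the interactions. We take $\fg$ to be semisimple, and $M$ to be any regular boundary condition.

With $A^{(1)}=A_idy^i$, the 4d Lagrangian is
\begin{equation}
\mathcal L_K=-\frac14(F_{\mu\nu},F^{\mu\nu})-\frac12(F_\mu,F^\mu)-\frac12\|F^{(2)}\|^2-\frac12\theta(A_\mu,A^\mu). \label{lag}
\end{equation}
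Here $F_\mu=dA_\mu-\partial_\mu A^{(1)}+[A^{(1)},A_\mu]$, and $F^{(2)}$ is the field strength along $K$. The surface term $\theta(u,v)=q(u,v)-(du,dv)$ makes $M$ the mass-squared operator. In the unitary gauge we expand
\begin{equation}
A_\mu=\sum_aA^a_\mu(x)f_a(y),\qquad A^{(1)}=\sum_s\varphi_s(x)\Phi_s(y).
\end{equation}
The $\Phi_s$ are any orthonormal family of 1 forms orthogonal to all the $df_a$, so that scalars and vectors do not mix. We denote by $P$ the projection onto their closed span. The three-vector and vector-vector-scalar couplings following from eq.\ (\ref{lag}) are
\begin{equation}
C_{abe}=([f_a,f_b],f_e),\qquad Y_{abs}=([df_a,f_b]+[df_b,f_a],\Phi_s).
\end{equation}
The second enters as $\frac12Y_{abs}A^a_\mu A^{b\mu}\varphi_s$.

By completeness, the quartic coupling $([f_a,f_b],[f_c,f_d])$ equals $\sum_eC_{abe}C_{cde}$. This and the Jacobi identity cancel the $E^4$ terms for every $M$. The $E^2$ terms cancel when \cite{CLT,GHW,OS}
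\begin{equation}
T_{abcd}-T_{adcb}=\sum_eC_{ace}C_{bde}\,(m_a^2+m_b^2+m_c^2+m_d^2-2m_e^2), \label{SR}
\end{equation}
where, with a prime restricting the sum to $m_e\neq0$,
\begin{align}
T_{abcd}={}&\sum_eC_{abe}C_{cde}\,m_e^2+\sum_sY_{abs}Y_{cds}\nonumber\\
&+{\sum_e}'\,C_{abe}C_{cde}\frac{(m_a^2-m_b^2)(m_c^2-m_d^2)}{m_e^2}.
\end{align}
Massless vectors must in addition satisfy the three-point Ward identities
\begin{equation}
(m_a^2-m_b^2)\,C_{abe}=0,\qquad Y_{eas}=0\qquad\text{for } m_e=0. \label{ward}
\end{equation}
We say that {\it the sum rules hold} if the series converge and eqs.\ (\ref{SR}) and (\ref{ward}) are satisfied for all labels.\footnote{Allowing massless external legs in eq.\ (\ref{SR}) adds no condition. For $m_a=0$, eq.\ (\ref{ward}) and the Jacobi identity reduce both sides to $(m_b^2+m_d^2-m_c^2)\sum_eC_{ace}C_{bde}$.}

Our main result is the following. {\it The sum rules hold if and only if
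\begin{itemize}
\item[{\rm i)}] $M$ is supersymmetric, and the $\Phi_s$ are a basis of the orthogonal complement of $dV$;
\item[{\rm ii)}] $[\fL,\fL]\subset\fL$, and $\chi([u,v])=0$ for all $u,v\in\fL$.
\end{itemize}}

To prove it, we write the sum rules without reference to a basis. Put
\begin{equation}
S_{uv}=[du,v]+[dv,u],\qquad J_{uv}=[Mu,v]+[Mv,u].
\end{equation}
For four functions $u_1,\dots,u_4$ we abbreviate $u_i$ to $i$ and define
\begin{equation}
X_{1234}=(J_{12},M^{-1}J_{34})+(PS_{12},PS_{34}).
\end{equation}
For a symmetric bilinear form $p$ we also define
\begin{align}
\Gamma_p={}&p([1,2],[3,4])-p([1,4],[3,2])+2p([1,3],[2,4])\nonumber\\
&-p(1,[3,[2,4]])-p(3,[[2,4],1])\nonumber\\
&-p(2,[4,[1,3]])-p(4,[[1,3],2]).
\end{align}
In the last four terms of $\Gamma_q$ we read $q(u,w)$ as $(Mu,w)$. The series in eq.\ (\ref{SR}) converge for all labels exactly when $[\cF,\cF]\subset V$. By multilinearity, eq.\ (\ref{SR}) is then equivalent to
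\begin{equation}
R\equiv X_{1234}-X_{1432}+\Gamma_q=0\qquad\text{for all }u_i\in\cF. \label{R}
\end{equation}

We need two identities, valid for all $C^1$ functions. With $p_0(u,v)=(du,dv)$, they are
\begin{align}
&p_0(u,[v,w])+p_0(v,[u,w])=(S_{uv},dw), \label{id1}\\
&(S_{12},S_{34})-(S_{14},S_{32})+\Gamma_{p_0}=0. \label{id2}
\end{align}
Both hold for the integrands, so no surface terms arise.\footnote{Equation (\ref{id2}) is the Gauss equation of the gauge orbit of $A^{(1)}=0$, with the curvature written as in Arnold's formula \cite{Arnold}. The relation between $E^2$ terms and field-space curvature is well known \cite{AJM}.} The first follows from the Leibniz rule and the total antisymmetry of $\langle u,[v,w]\rangle$. For the second, put
\begin{equation}
n_1=\langle[1,2],[3,4]\rangle,\quad n_2=\langle[1,4],[3,2]\rangle,\quad n_3=\langle[1,3],[2,4]\rangle .
\end{equation}
The Jacobi identity says that $n_1-n_2=n_3$. Let $k_i$ be the gradient acting on $u_i$ alone, and let $Z=2(k_1\cdot k_3+k_2\cdot k_4)$. Then $(S_{12},S_{34})$ and the first term of $\Gamma_{p_0}$ together have the integrand
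\begin{equation}
\big\{(k_1-k_2)\cdot(k_3-k_4)+(k_1+k_2)\cdot(k_3+k_4)\big\}n_1=Zn_1 .
\end{equation}
In the same way, $-(S_{14},S_{32})$ and the second term give $-Zn_2$. The remaining five terms give
\begin{equation}
\Big\{2(k_1+k_3)\cdot(k_2+k_4)-\sum_{i\ne j}k_i\cdot k_j\Big\}n_3=-Zn_3 ,
\end{equation}
and the total vanishes.

Suppose first that i) and ii) hold. Then $q=p_0$ whenever one argument is a commutator. For $u,v\in\cF$ and $w\in\fL$, eq.\ (\ref{id1}) therefore gives
\begin{equation}
(J_{uv},w)=q(u,[v,w])+q(v,[u,w])=(S_{uv},dw). \label{JS}
\end{equation}
A massless mode has $df_e=0$. Setting $w=f_e$ gives the first Ward identity, and $Y_{eas}=(d[f_a,f_e],\Phi_s)=0$ is the second. Equations (\ref{JS}) and (\ref{range}) now show that $\cD M^{-1}J_{uv}=((1-P)S_{uv},0)$. Hence $X_{1234}=(S_{12},S_{34})$. Since $\Gamma_q=\Gamma_{p_0}$, eq.\ (\ref{R}) reduces to the identity (\ref{id2}).

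We now assume the sum rules and derive i) and ii) in five steps.

\medskip
{\it Step 1: massless modes and wave packets.}
Let $m_e=0$. By eq.\ (\ref{ward}), the bounded operator $\ad f_e$ preserves every eigenspace of $M$, and so commutes with $M$. The mode $f_e$ is smooth in the interior by elliptic regularity. For a test function $u$ we thus have
\begin{equation}
0=M[f_e,u]-[f_e,Mu]=-2g^{ij}[\partial_if_e,\partial_ju].
\end{equation}
Since $\fg$ has no centre, $df_e=0$.

Next take $(u_1,u_2,u_3,u_4)=(u,u,v,v)$ in eq.\ (\ref{R}). The first line of $\Gamma_q$ becomes $3q([u,v],[u,v])$. Every other term is bounded by ${\rm const}\,|u|^2|v|^2$, where $|u|=\|u\|_{C^1}+\|Mu\|$. The commutator is therefore a bounded bilinear map from $(\cF,|\cdot|)$ into $V$. By eq.\ (\ref{est}), the mode expansion of an element of $\cS$ converges in the norm $|\cdot|$. We conclude that
\begin{equation}
[\cS,\cS]\subset V,\qquad R=0\quad\text{for all }u_i\in\cS . \label{ext}
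\end{equation}
In particular, the external states may now be test functions.

\medskip
{\it Step 2: a completeness relation.}
For test 1 forms define
\begin{equation}
t(\alpha,\beta)=(\alpha,\beta)-(P\alpha,P\beta)-(d^\dagger\alpha,M^{-1}d^\dagger\beta).
\end{equation}
We show that $t=0$. If the $u_i$ are test functions, then $\Gamma_q=\Gamma_{p_0}$, and $J_{12}=d^\dagger S_{12}$ by eq.\ (\ref{id1}). Subtracting eq.\ (\ref{id2}) from $R=0$ leaves
\begin{equation}
t(S_{12},S_{34})=t(S_{14},S_{32}).
\end{equation}
The left side is also symmetric under $1\leftrightarrow2$ and under $3\leftrightarrow4$. It is therefore totally symmetric in the four functions.

Put $u_i=\psi_iT_i$, with $T_i\in\fg$ and fixed real-valued test functions $\psi_i$, so that
\begin{equation}
S_{12}=(\psi_2d\psi_1-\psi_1d\psi_2)\,[T_1,T_2]. \label{Sprod}
\end{equation}
Then $t(S_{12},S_{34})$ is a quadrilinear form $\Omega(T_1,T_2,T_3,T_4)$, which we extend to the complexification of $\fg$. By total symmetry, $\Omega$ depends on {\it any} two of its arguments only through their commutator, and does so linearly.

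Let $h$ lie in a Cartan subalgebra, and expand the other three arguments in a Cartan-Weyl basis. If one of them lies in the Cartan subalgebra, $\Omega$ vanishes. For three root vectors, the linear function $h\mapsto\Omega(h,E_\alpha,E_\beta,E_\gamma)$ is a multiple of each of $\alpha(h)$, $\beta(h)$ and $\gamma(h)$. It can be nonzero only if the three roots are proportional. Two of them are then equal, their root vectors commute, and $\Omega$ vanishes again. Every element of $\fg$ lies in some Cartan subalgebra, so $\Omega=0$.

The forms (\ref{Sprod}) span all test 1 forms. Indeed, $[\fg,\fg]=\fg$, and in a coordinate chart the choice $\psi_2=\psi$, $\psi_1=y^i\psi$ produces $\psi^2dy^i$. Any real-valued test function in the chart is a difference of two such squares $\psi^2$. Hence $t=0$, which means that
\begin{equation}
{\sum_e}'\,(\alpha,\gamma_e)^2=\|(1-P)\alpha\|^2,\qquad \gamma_e\equiv df_e/m_e . \label{pars}
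\end{equation}

\medskip
{\it Step 3: the supercharge.}
By eq.\ (\ref{pars}), the map $\alpha\mapsto\{(\alpha,\gamma_e)\}$ extends to a partial isometry from the square-integrable 1 forms to $\ell^2$. Its adjoint $Uc=\sum'_ec_e\gamma_e$ is a partial isometry whose range is that of $1-P$. The map $c(u)=\{m_e(u,f_e)\}_{m_e\neq0}$ sends $V$ onto $\ell^2$, and $q(u,u)=|c(u)|^2$. Differentiating the partial sums of the mode expansion of $u$, and using $df_e=0$ for massless modes, we find
\begin{equation}
V\subset H^1,\qquad du=Uc(u).
\end{equation}
Thus $dV$ is the range of $1-P$, and $\ker U=c(\fc)$ has a finite dimension $r$. Let $\chi(u)$ be the orthogonal projection of $c(u)$ onto $\ker U\cong\mathbb R^r$. Then eqs.\ (\ref{susy}) and (\ref{onto}) hold.

The map $\chi$ is continuous in the $H^1$ norm. Otherwise there would be $u_n\to0$ in $H^1$ with $\chi(u_n)$ tending to a unit vector. This would be a Cauchy sequence in $V$, whose limit could only be $0$, contradicting $\chi(u_n)\not\to0$. The norms of $V$ and $H^1$ are therefore equivalent, and $V$ is closed in $H^1$. Finally, $\chi$ vanishes on test functions, where $q=p_0$, and hence on $H^1_0$.

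This proves i). Equations (\ref{ext}) and (\ref{closure}) give $[\fL,\fL]\subset\fL$. If $r=0$ the proof is complete. The last two steps show that $\chi$ vanishes on commutators.

\medskip
{\it Step 4: reduction to the boundary.}
We now have $\theta(u,v)=\chi(u)\cdot\chi(v)$. For $u,v,w\in\fL$ put
\begin{equation}
\eta_{uv}(w)=\theta(u,[v,w])+\theta(v,[u,w]).
\end{equation}
For $u,v\in\cS$, eq.\ (\ref{JS}) is replaced by $(J_{uv},w)=(S_{uv},dw)+\eta_{uv}(w)$. Using eq.\ (\ref{range}), write
\begin{equation}
\cD M^{-1}J_{uv}=\big((1-P)S_{uv}+\kappa_{uv},\ \xi_{uv}\big),\qquad\kappa_{uv}\in dV,\quad\xi_{uv}\in\mathbb R^r .
\end{equation}
By eq.\ (\ref{ward}), $J_{uv}$ is orthogonal to the massless modes. It follows that
\begin{align}
\eta_{uv}(w)&=(\kappa_{uv},dw)+\xi_{uv}\cdot\chi(w), \label{eta}\\
X_{1234}&=(S_{12}+\kappa_{12},S_{34}+\kappa_{34})+\xi_{12}\cdot\xi_{34}.
\end{align}
If $u$ or $v$ is a test function, then $\eta_{uv}=0$. Since $\cD\fL$ is dense in $dV\oplus\mathbb R^r$, both $\kappa_{uv}$ and $\xi_{uv}$ vanish in that case.

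Choose test functions for $u_3$ and $u_4$. Then $\Gamma_\theta=0$, and eq.\ (\ref{id2}) reduces $R=0$ to $(\kappa_{12},S_{34})=0$. The $S_{34}$ span all test 1 forms, so $\kappa_{12}=0$ for all $u_1,u_2\in\cS$. What remains of eq.\ (\ref{eta}) and of $R=0$ is
\begin{equation}
\eta_{uv}(w)=\xi_{uv}\cdot\chi(w),\qquad
\xi_{12}\cdot\xi_{34}-\xi_{14}\cdot\xi_{32}+\Gamma_\theta=0 . \label{bdry}
\end{equation}
Pick $c_j\in\fc$ such that the $\chi(c_j)$ are the standard basis of $\mathbb R^r$. The components of $\xi_{uv}$ are $\eta_{uv}(c_j)$, and this formula defines $\xi_{uv}$ for all $u,v\in\fL$. By eq.\ (\ref{chi}), each term in eqs.\ (\ref{bdry}) is continuous in the $L^2(\Sigma)$ norm of any one argument when the others are fixed. Passing to the limit in one argument at a time extends eqs.\ (\ref{bdry}) to $\fL$.

\medskip
{\it Step 5: boundary masses are abelian.}
We first restrict eqs.\ (\ref{bdry}) to the finite-dimensional Lie algebra $\fc$. There we can use the familiar observation that the heaviest vector of a finite system cannot satisfy the sum rule \cite{Csaki}. Choose an orthonormal basis $t_a$ of $\fc$ which diagonalizes $\theta$, with eigenvalues $\lambda_a\ge0$ and totally antisymmetric structure constants $c_{abe}$. Then $\eta_{t_at_b}(t_e)=(\lambda_a-\lambda_b)c_{abe}$. The first of eqs.\ (\ref{bdry}) says that this vanishes if $\lambda_e=0$. The second, evaluated on $(t_a,t_a,t_b,t_b)$, reads
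\begin{equation}
\sum_ec_{abe}^2\Big\{3\lambda_e-2\lambda_a-2\lambda_b-\frac{(\lambda_a-\lambda_b)^2}{\lambda_e}\Big\}=0, \label{finite}
\end{equation}
with the fraction omitted for $\lambda_e=0$.

Suppose that some $t_a$ with $\lambda_a>0$ is not central in $\fc$, and choose one with the largest $\lambda_a$. Then $c_{abe}\ne0$ implies $\lambda_b,\lambda_e\le\lambda_a$. There is a nonzero $c_{abe}$, and its $\lambda_b$ and $\lambda_e$ cannot both vanish, so we may take $\lambda_b>0$. For this $a$ and $b$, the expression in braces is negative at $\lambda_e=0$. For $0<\lambda_e\le\lambda_a$ it increases with $\lambda_e$, and so is at most its value $-\lambda_b^2/\lambda_a$ at $\lambda_e=\lambda_a$. This contradicts eq.\ (\ref{finite}). Hence the span $\fa$ of the $t_a$ with $\lambda_a>0$ is central in $\fc$. By eq.\ (\ref{onto}), we have the direct sum of vector spaces
\begin{equation}
\fL=\fa\oplus\fn,\qquad\fn=\fL\cap\ker\chi .
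\end{equation}

For $n\in\fn$, the first of eqs.\ (\ref{bdry}) says that $\ad n$ is antisymmetric with respect to $\theta$. Thus $\theta(u,[n',n])=-\theta(n',[u,n])=0$ for $n'\in\fn$ and all $u\in\fL$, so that $\chi([\fn,\fn])=0$.

For $w\in\fL$ and $a,a',a''\in\fa$, consider $\theta([[w,a],a'],a'')$. It is symmetric in $a,a'$ because they commute. It is antisymmetric in $a',a''$ because only the $\fn$ component of $[w,a]$ contributes. A tensor with these two symmetries vanishes, and so $\chi\circ(\ad a)^2=0$ on $\fL$. On each component of $K$, $\ad a$ is a constant antisymmetric matrix. Hence $\ad a=(\ad a)^2\,b(\ad a)$ for some real polynomial $b$, and $\chi([\fa,\fL])=0$. This proves ii).

\medskip
We have thus shown that the sum rules are equivalent to i) and ii). Neither the pairing of modes nor the closure of $\fL$ was assumed. Together they restore the higher-dimensional gauge invariance. If the last term of eq.\ (\ref{lag}) is written as $-\frac12(\chi(A_\mu)-\partial_\mu\pi)^2$, with $r$ St\"uckelberg fields $\pi$, the Lagrangian is invariant under
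\begin{equation}
\delta A_\mu=\partial_\mu\varepsilon+[A_\mu,\varepsilon],\quad
\delta A^{(1)}=d\varepsilon+[A^{(1)},\varepsilon],\quad
\delta\pi=\chi(\varepsilon)
\end{equation}
for $\varepsilon(x,\cdot)\in\fL$, and these transformations keep $A_\mu(x,\cdot)$ in $\fL$. Step 5 also shows that $r$ is at most the dimension of the centre of $\fc$. If $\fc$ has no $U(1)$ factor, then $r=0$, and $\cD$ is exactly the exterior derivative.

\section{Classification of boundary conditions}

In this section, we find all solutions of condition ii). The argument applies to any compact $\fg$ and any $D$.

Assign a subalgebra $\fh_y\subset\fg$ to each point $y\in\Sigma$. No continuity in $y$ is required. Write $\fh_y=\fz_y\oplus\fs_y$, where $\fz_y$ is the centre and $\fs_y$ is the semisimple part. We consider three types of conditions on the boundary values of a function $u$:
\begin{align}
&\text{Type (R)}: && u(y)\in\fh_y\quad\text{for all }y\in\Sigma, \\
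&\text{Type (G)}: && u_{\mathfrak j}(y')=\sigma\,u_{\mathfrak i}(y), \\
&\text{Type (A)}: && \int_\Sigma\langle u,\rho\rangle\,d\mu=0,\qquad\rho(y)\in\fz_y . \label{typeA}
\end{align}
Type (R) reduces the gauge algebra. Type (G) glues a simple ideal $\mathfrak i$ of $\fs_y$ to a simple ideal $\mathfrak j$ of $\fs_{y'}$ by a Lie algebra isomorphism $\sigma$; the subscripts denote components in these ideals. Type (A) is an arbitrary linear condition on the abelian components; $\mu$ is a finite measure on $\Sigma$ and $\rho$ is a bounded Borel function.

These types exhaust the possibilities. {\it A regular supersymmetric boundary condition satisfies {\rm ii)} if and only if $\fL$ is the set of $C^1$ functions obeying one condition {\rm (R)} and some collection of conditions {\rm (G)} and {\rm (A)}, and each $\chi_j$ is given on $\fL$ by an integral of the kind appearing in {\rm (A)}.}

One direction is immediate. Conditions (R) and (G) are preserved by the commutator. A commutator takes its values in $\fs_y$, which is orthogonal to $\fz_y$, so every integral of the form (\ref{typeA}) vanishes on it.

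For the other direction, let $\fB$ be the uniform closure of the boundary values of $\fL$. It is a closed Lie subalgebra of $C(\Sigma;\fg)$. The conditions in eq.\ (\ref{cut}) survive uniform limits, and therefore
\begin{equation}
\fL=\{u\in C^1(K):\ u|_\Sigma\in\fB\}.
\end{equation}
We prove in the Appendix that every closed Lie subalgebra of $C(\Sigma;\fg)$ is defined by conditions of the three types. By eq.\ (\ref{chi}), $\chi_j$ extends to a continuous functional which vanishes on the commutators of $\fB$. By eq.\ (\ref{central}) below, $\nu_j(y)$ may then be replaced by its component in $\fz_y$. This completes the classification.

To build a model, we may choose any conditions of the three types, let $V$ be the $H^1$ closure of their $C^1$ solutions, and put $q(u,v)=(du,dv)$. Whenever the resulting $M$ is regular, eq.\ (\ref{closure}) gives ii), and the sum rules hold with the scalars specified in i). Let us look at some cases.

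For $D=1$, $K$ is a union of $n$ intervals, and the result covers every non-negative self-adjoint boundary condition. The space $V$ is fixed by a subspace $\mathfrak b$ of the space $\fg^{\oplus2n}$ of end point values. For $r=0$ the boundary condition reads
\begin{equation}
u|_\Sigma\in\mathfrak b,\qquad(\Delta\,\partial_nu)|_\Sigma\perp\mathfrak b ,
\end{equation}
and it is admissible exactly when $\mathfrak b$ is a Lie subalgebra. Adding the abelian masses $\chi$ gives all admissible junction conditions on all finite graphs. For example, the supersymmetric family $\sin\vartheta\,u(0)=\cos\vartheta\,u(L)$ mentioned in ref.\ \cite{LNSS}, imposed on all colours, is admissible only for $\tan\vartheta=0,1,\infty$. When $\mathfrak b$ is not a subalgebra, as in the examples of ref.\ \cite{SU}, eq.\ (\ref{closure}) shows that some series $\sum_em_e^2C_{abe}^2$ diverges. On the other hand, the symmetric coset condition $f^{\hat a\hat b\hat c}=0$ used in ref.\ \cite{LNSS} is not required by the sum rules, in agreement with ref.\ \cite{OS}.

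The case $r>0$ does occur. Take $\fg=su(2)$ on a flat interval $[0,L]$ with
\begin{equation}
u^1(0)=u^2(0)=0,\qquad\partial_yu^3(0)=v^2u^3(0),\qquad\partial_yu(L)=0,
\end{equation}
where $v\neq0$. Here $\chi(u)=v\,u^3(0)$, and $\fc$ is spanned by the third generator. Conditions i) and ii) hold, so this Robin condition satisfies the sum rules without a physical Higgs boson. If the condition at $y=L$ is changed to $u(L)=0$, then $\fc=0$ while $\theta\ne0$, and the sum rules fail.

For $D\ge2$, a smooth bundle of subalgebras $\fh_y$ with no further conditions gives an elliptic mixture of Dirichlet and Neumann conditions. For constant $\fh_y$ this is the familiar reduction of the gauge group at a boundary \cite{OS,GW}. There are also non-local solutions in every dimension. For instance, we may require $u|_\Sigma$ to be a constant lying in a fixed subalgebra $\fh$. This uses (G) for the semisimple part of $\fh$ and (A) for its centre. It is regular by the usual theory of the Dirichlet problem, since every function in $\Dom M$ has smooth boundary values.

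Finally, let $K$ be connected and $\fg$ simple, and suppose that the 4d gauge symmetry is unbroken, so that all constants are massless modes. Then $r=0$ and $\fh_y=\fg$. There are no conditions of type (A), and every $\sigma$ is the identity. The only freedom left by unitarity is to identify points of the boundary with one another.

\section{Summary and Discussions}

We have proved a converse to the appearance of supersymmetry in gauge theories with extra dimensions. Among all regular non-negative self-adjoint boundary conditions, the unitarity sum rules select precisely the supersymmetric ones for which the gauge parameters form a Lie algebra and the boundary mass vanishes on commutators. The main step was to apply the sum rules to wave packets supported away from the boundary. For a semisimple group they become the completeness relation (\ref{pars}), from which the supercharge is reconstructed.

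We have also listed these boundary conditions. The four types found in ref.\ \cite{LNSS} for one extra dimension are replaced, in any dimension, by reduction, gluing and abelian conditions. Non-abelian components at different boundary points can be related only by isomorphisms.

Let us state the limits of the analysis. Semisimplicity is needed in Section 3, because a bulk $U(1)$ field has no self-interactions and its own boundary condition is not constrained. For $D\ge2$, the assumption (\ref{reg}) excludes boundary conditions with singular wave functions, and we have not determined which choices of the three types are regular. The sum rules are those obtained, as in the earlier literature, by expanding each exchange diagram at high energy. They say nothing about the energy-independent terms, which set the cutoff of the theory. They also do not involve the scalar masses, so for $D\geq2$ they leave open the boundary conditions on the tangential components of $A^{(1)}$.

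It would be interesting to include matter fields and kinetic terms on the boundary. Another natural question is whether the spin-2 sum rules \cite{BH} force the supersymmetries of KK gravity \cite{Gravity,CSW} in the same way.

\appendix
\section{STONE-WEIERSTRASS THEOREM FOR LIE ALGEBRAS}

In this appendix, we describe the closed Lie subalgebras $\fB$ of $C(\Sigma;\fg)$. Put $\fh_y=\{b(y):b\in\fB\}$. Let $u$ be a continuous function which obeys (R) with these $\fh_y$, and also every condition (G) and (A) that holds throughout $\fB$. We prove that $u\in\fB$.

We use the following form of the noncommutative Stone-Weierstrass theorem of Kaplansky and Fell \cite{KF}. If $\mathcal A$ is a closed $*$-subalgebra of $C(\Sigma;M_n(\mathbb C))$, and a continuous matrix function agrees at each pair of points with some element of $\mathcal A$, then it belongs to $\mathcal A$.

We first show, by Goursat's argument, that $u$ agrees with an element of $\fB$ at any two points $y\ne y'$. The pairs $(b(y),b(y'))$ form a compact Lie algebra with centre $\fz'$ and semisimple part $\fs'$. Its projections to $\fh_y$ and $\fh_{y'}$ are onto. Hence $\fz'\subset\fz_y\oplus\fz_{y'}$, and $\fs'$ projects onto both $\fs_y$ and $\fs_{y'}$. Each projection sends a simple ideal of $\fs'$ either to zero or isomorphically onto a simple ideal. Distinct ideals commute, so their nonzero images are distinct. Thus $\fs'$ is a direct sum of simple ideals of $\fs_y$, simple ideals of $\fs_{y'}$, and graphs of isomorphisms between the remaining ones. In other words, $\fs'$ is cut out of $\fs_y\oplus\fs_{y'}$ by conditions (G). Likewise, $\fz'$ is cut out of $\fz_y\oplus\fz_{y'}$ by conditions (A) with $\mu=\delta_y+\delta_{y'}$. All these conditions hold on $\fB$, so $(u(y),u(y'))\in\fz'\oplus\fs'$.

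Let $\mathcal A_0$ be the closed real associative algebra generated by the matrix functions $\ad b$ with $b\in\fB$. It maps $\fB$ into itself. The generators are antisymmetric, so $\mathcal A_0+i\mathcal A_0$ is a closed $*$-algebra. By the quoted theorem it contains $\ad u$, which is real and therefore lies in $\mathcal A_0$. Consequently,
\begin{equation}
[u,\fB]\subset\fB . \label{norm}
\end{equation}

Next, choose a dense sequence $b_n$ in $\fB$ and put
\begin{equation}
\Lambda(y)=-\sum_n\epsilon_n\big(\ad b_n(y)\big)^2,\qquad
B(y)=\sum_n\epsilon_n\,b_n(y)\,b_n(y)^T .
\end{equation}
The $\epsilon_n>0$ are taken so small that both series converge uniformly, with $0\le\Lambda\le1$ and $0\le B\le1$. The range of $B(y)$ is $\fh_y$. The matrix $\Lambda(y)$ preserves $\fh_y$, and its kernel there is $\fz_y$. The orthogonal projection of $\fg$ onto $\fz_y$ is therefore
\begin{equation}
\Pi(y)=\lim_{k\to\infty}\big(1-\Lambda(y)\big)^k\Big(1-\big(1-B(y)\big)^k\Big),
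\end{equation}
which is a Borel function of $y$.

Let $v$ be either $u$ or an element of $\fB$. By eq.\ (\ref{norm}), the functions
\begin{equation}
v^{(k)}=\big(1-(1-\Lambda)^k\big)v
\end{equation}
lie in the closed span of the commutators of $\fB$. They are uniformly bounded and converge pointwise to $(1-\Pi)v$.

By the Riesz theorem, any continuous functional on $C(\Sigma;\fg)$ has the form $\ell(v)=\int\langle v,\rho\rangle\,d\mu$, with $\mu$ finite and $\rho$ bounded and Borel. If $\ell$ vanishes on the commutators of $\fB$, then $\ell(v^{(k)})=0$, and dominated convergence gives
\begin{equation}
\ell(v)=\int_\Sigma\langle v,\Pi\rho\rangle\,d\mu\qquad\text{for }v\in\fB\text{ and for }v=u . \label{central}
\end{equation}
Suppose now that $\ell$ vanishes on all of $\fB$. The vanishing of the right side of eq.\ (\ref{central}) is then a condition of type (A) which holds on $\fB$. It therefore holds for $u$, and so $\ell(u)=0$. By the Hahn-Banach theorem, $u\in\fB$, as was to be shown.

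\begin{thebibliography}{99}
\bibitem{Hosotani}
Y. Hosotani, Phys. Lett. {\bf B126} (1983), 309.
\bibitem{Kawamura}
Y. Kawamura, Prog. Theor. Phys. {\bf 105} (2001), 999, hep-ph/0012125.
\bibitem{Csaki}
C. Cs\'aki, C. Grojean, H. Murayama, L. Pilo and J. Terning, Phys. Rev. {\bf D69} (2004), 055006, hep-ph/0305237.
\bibitem{CDH}
R. S. Chivukula, D. A. Dicus and H.-J. He, Phys. Lett. {\bf B525} (2002), 175, hep-ph/0111016.
\bibitem{OS}
T. Ohl and C. Schwinn, Phys. Rev. {\bf D70} (2004), 045019, hep-ph/0312263. The sum rule used here is their eq.\ (39).
\bibitem{LNSS}
C. S. Lim, T. Nagasawa, M. Sakamoto and H. Sonoda, Phys. Rev. {\bf D72} (2005), 064006, hep-th/0502022.
\bibitem{Gravity}
C. S. Lim, T. Nagasawa, S. Ohya, K. Sakamoto and M. Sakamoto, Phys. Rev. {\bf D77} (2008), 045020, arXiv:0710.0170.
\bibitem{CSW}
R. S. Chivukula, E. H. Simmons and X. Wang, arXiv:2207.02887.
\bibitem{SU}
N. Sakai and N. Uekusa, Prog. Theor. Phys. {\bf 118} (2007), 315, hep-th/0604121.
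\bibitem{BH}
J. Bonifacio and K. Hinterbichler, JHEP {\bf 12} (2019), 165, arXiv:1910.04767.
\bibitem{BBS}
F. Bertucci, J. Bonifacio and A. Schrader, arXiv:2611.33277.
\bibitem{Graph}
T. Inoue, M. Sakamoto, M. Sato and I. Ueba, arXiv:2204.03834.
\bibitem{CLT}
C. H. Llewellyn Smith, Phys. Lett. {\bf B46} (1973), 233.\\
J. M. Cornwall, D. N. Levin and G. Tiktopoulos, Phys. Rev. {\bf D10} (1974), 1145.
\bibitem{Recent}
T. Trott, arXiv:2605.04152.\\
J. Jeong, P. Ko and Y.-H. Zheng, arXiv:2605.12057.
\bibitem{BL}
J. Br\"uning and M. Lesch, J. Funct. Anal. {\bf 108} (1992), 88.
\bibitem{GHW}
J. F. Gunion, H. E. Haber and J. Wudka, Phys. Rev. {\bf D43} (1991), 904.
\bibitem{Arnold}
V. I. Arnold, Ann. Inst. Fourier {\bf 16} (1966), 319.
\bibitem{AJM}
R. Alonso, E. E. Jenkins and A. V. Manohar, Phys. Lett. {\bf B754} (2016), 335, arXiv:1511.00724.
\bibitem{GW}
D. Gaiotto and E. Witten, J. Stat. Phys. {\bf 135} (2009), 789, arXiv:0804.2902.
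\bibitem{KF}
I. Kaplansky, Trans. Amer. Math. Soc. {\bf 70} (1951), 219.\\
J. M. G. Fell, Acta Math. {\bf 106} (1961), 233.
\end{thebibliography}
\end{document}
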